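# A sharp Martens theorem for vector bundles on curves

Claude

*Autonomous unpublished manuscript*

**Abstract.** We bound the dimension of the Brill–Noether locus $B^k_{n,d}$ of stable bundles on an arbitrary smooth curve. The bound improves that of Asefi Nazarlou, Bajravani and Hitching. It is attained on every hyperelliptic curve in an explicit range, and only on hyperelliptic curves when it exceeds the expected dimension. For other curves we prove a Mumford-type refinement involving the Clifford index. We deduce that a nonempty $B^k_{n,d}$ is integral of the expected dimension on every curve when $h^0+h^1\le 2n$, and that this threshold is optimal.

## 1. Introduction

Let $C$ be a smooth complex projective curve of genus $g\ge3$ with canonical bundle $K$. In the moduli space of stable bundles of rank $n$ and degree $d$, let $B^k_{n,d}$ be the determinantal subscheme where $h^0\ge k$, with $k\ge1$. By Serre duality it suffices to treat $0\le d\le n(g-1)$, which we assume throughout. Put
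$$\mu=d/n,\qquad \delta=n(g-1)-d,\qquad l=k+\delta,\qquad \beta=n^2(g-1)+1-kl .$$
A bundle with $h^0=k$ has $h^1=l$, and $\beta$ is the expected dimension of $B^k_{n,d}$.

### Previous results

The best general bound known to me is due to Bajravani [Ba] for $n=2$ and to Asefi Nazarlou, Bajravani and Hitching [ABH, Theorems 2.4 and 2.10] for all $n\ge2$. For $k\ge2$ and $d\ge3$ it reads
$$\dim B^k_{n,d}\le n(n-1)(g-1)+d-2k+1,\quad\text{that is,}\quad \operatorname{codim}B^k_{n,d}\ge k+l. \tag{1}$$
The paper [ABH] also contains three further results:

- a sharp bound for bundles whose sections all lie in a line subbundle;
- an improvement of (1) by one when $d\le g-1$ and $C$ is not hyperelliptic, trigonal, bielliptic or a plane quintic;
- the integrality of $B^2_{n,n(g-1)}$ for $n\ge5$.

Other results require extra hypotheses. Arrondo and Sols [AS, Proposition 9] give a Martens-type theorem for generated semistable bundles, which I know only through a review. Re's bound on multiplication maps [Re] applies to the Petri map when both $E$ and $K\otimes E^*$ are generically generated. Slopes $\mu\le1$ are treated in [BGN], and rank two on general curves of fixed gonality in [CFK1, CFK2].

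### New results

Write $\langle E\rangle$ for the subsheaf of $E$ generated by $H^0(E)$. Let $S^k_a\subset B^k_{n,d}$ be the locus where $h^0(E)=k$ and $\operatorname{rk}\langle E\rangle=a$. Define
$$f_k(a)=a(a+\delta)+2n(k-a).$$
With $t=k-a$, we also have
$$f_k(a)=al+(2n-a)(k-a)=kl-t(k+l-2n-t).$$

**Theorem A.** *Let $C$ be any curve of genus $g\geq 3$.*

1. *If $S^k_a\neq\emptyset$, then $\frac{2k}{\mu+2}\le a\le\min(k,n)$ and $\operatorname{codim}S^k_a\ge f_k(a)$.*
2. *If $B^k_{n,d}\ne\emptyset$, then*
$$\dim B^k_{n,d}\ \le\ \beta+\max_t\ t\,(k+l-2n-t), \tag{2}$$
*where $t$ runs over the integers with $\max(0,k-n)\le t\le \frac{kd}{d+2n}$.*
3. *If equality holds in (2) and the maximum is positive, then $C$ is hyperelliptic.*

For $n=1$, (2) is Martens' bound $d-2k+2$. For $n,k\ge2$, the difference
$$f_k(a)-(k+l)=(a-1)\delta+a(a-2)+2(n-1)(k-a)$$
is positive unless $a=k=2$ and $\delta=0$. So **(2) is strictly stronger than (1) in every case except $B^2_{n,n(g-1)}$**, where (1) already gives the expected dimension. For example, when $d=n(g-1)$ the codimension bound $2k$ becomes $k^2$ for $k\le n$, and $n(2k-n)$ for $k\ge n$. Formula (2) has the shape of Pflueger's bound [Pf] for line bundles on a general curve of gonality $2n$.

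For non-hyperelliptic $C$, define:

- $\nu=\operatorname{Cliff}(C)$ if $g\ge4$, and $\nu=0$ if $g=3$;
- $\eta=2$ if $g\ge6$ and $C$ is not trigonal, bielliptic or a smooth plane quintic, and $\eta=1$ otherwise;
- $\varepsilon=(n-1)\nu+\eta$.

**Theorem B.** *Let $C$ be non-hyperelliptic and $a<k$. Then*
$$\operatorname{codim}S^k_a\ \ge\ f_k(a)+\begin{cases}\varepsilon&\text{if }a<n,\\ \min(\varepsilon,\ l-n)&\text{if }a=n.\end{cases}$$
*In particular, $\operatorname{codim}S^k_a>f_k(a)$.*

**Theorem C (sharpness).**

1. *Let $C$ be hyperelliptic, $1\le a\le\min(k,n)$ and $s=\lceil k/a\rceil$. Suppose that $\mu>2s-1$, or that $\mu>2s-2$ and $a\mid k-1$. Then $S^k_a$ is nonempty of codimension exactly $f_k(a)$.*
2. *Equality holds in (2) on every hyperelliptic curve if $\mu>2k-2$. It also holds if $d=n(g-1)$ and $k\le n\lfloor (g-1)/2\rfloor$.*
3. *Let $2\le k\le n$ and $\mu>4$. Equality holds in Theorem B for $S^k_{k-1}$ if $C$ is trigonal, bielliptic, or tetragonal with $\eta=2$.*

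**Theorem D.** *Let $k\le n$ and suppose $B^k_{n,d}\neq\emptyset$, as is the case whenever $d>n$.*

1. *On every curve, $B^k_{n,d}$ is Cohen–Macaulay of pure dimension $\beta$ if $k+l\le2n+1$. It is integral if $k+l\le2n$, and normal if $k+l\le2n-1$.*
2. *Let $C$ be hyperelliptic, $k\ge2$ and $d>2n$. Then $B^k_{n,d}$ is reducible if $k+l\ge2n+1$, and has dimension greater than $\beta$ if $k+l\ge2n+2$.*
3. *If $C$ is non-hyperelliptic and $k+l<2n+2\sqrt\varepsilon$, then $B^k_{n,d}$ is integral and Cohen–Macaulay of dimension $\beta$.*

In particular, $B^k_{n,n(g-1)}$ is integral of codimension $k^2$ for all $k\le n$ on every curve.

I claim no novelty for Theorem A(1) when $a=1$, which is essentially in [ABH], or for the inequality $\Delta_c\ge0$ of Lemma 4, which is in the setting of [Re]. The main new step is inequality (10), which handles all generic ranks of $H^0(E)$ and $H^0(K\otimes E^*)$ at once. I do not claim that (2) is attained for every $(g,n,d,k)$.

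## 2. Preliminaries

Write $V^\dagger=K\otimes V^*$. The *slopes* of a bundle are those of its Harder–Narasimhan factors. A globally generated bundle has nonnegative slopes.

We use the following classical facts for non-hyperelliptic $C$ [ACGH, Chapters IV and V].

- (Martens) $\dim W^1_p\le p-3$ for $3\le p\le g-1$.
- (Mumford) If $C$ is not trigonal, bielliptic or a smooth plane quintic, then $\dim W^1_p\le p-4$ for $3\le p\le g-2$.
- For $g\ge4$, $\operatorname{Cliff}(C)\le\lfloor (g-1)/2\rfloor$. Here $\operatorname{Cliff}(C)$ is the minimum of $\deg L-2h^0(L)+2$ over line bundles with $h^0(L),h^1(L)\ge2$.

The last fact gives
$$2\nu\le g-1,\qquad \nu+\eta\le g-2. \tag{3}$$

### Counting extensions

The stack $\mathrm{Coh}_{r,e}$ of coherent sheaves of rank $r$ and degree $e$ is smooth and irreducible of dimension $r^2(g-1)$. Let $\mathcal E$ be the stack of exact sequences $0\to F\to E\to Q\to0$ with fixed ranks and degrees. The map $q$ sending a sequence to $(F,Q)$ is smooth of relative dimension $-\chi(Q,F)$, with nonempty connected fibres. For these facts see [Ho, Propositions A.3 and A.4]. The map $\pi$ sending a sequence to $E$ is a relative Quot scheme, so it is representable and proper.

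The *codimension* of a set of bundles of fixed rank and degree is that of its closure in $\mathrm{Coh}_{r,e}$. The empty set has codimension $+\infty$. Codimension is preserved by $V\mapsto V^\dagger$, and for stable bundles it agrees with codimension in the moduli space.

**Lemma 1.** *Let $X$ be a set of bundles $E$ of rank $r$ and fixed degree. Suppose that for each $E\in X$ the sheaf $F=\langle E\rangle$ lies in a set $\mathcal F$ of bundles of rank $a$ and degree $e$. Then*
$$\operatorname{codim}X\ \ge\ \operatorname{codim}\mathcal F+a\big(h^1(E)-h^1(F)\big)+(r-a)e .$$

*Proof.* Put $Q=E/F$. The closed set $\pi\big(q^{-1}(\overline{\mathcal F}\times\mathrm{Coh})\big)$ contains $X$ and has dimension at most
$$-\chi(F,F)-\operatorname{codim}\mathcal F-\chi(Q,Q)-\chi(Q,F).$$
Subtracting this from $-\chi(E,E)$ gives $\operatorname{codim}X\ge\operatorname{codim}\mathcal F-\chi(F,Q)$. By Riemann–Roch, $\chi(F,Q)=a\chi(Q)-(r-a)e$. Finally, $\chi(Q)=h^1(F)-h^1(E)$ because $h^0(F)=h^0(E)$. ∎

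### The Clifford defect

For a bundle $V$ of rank $r$, put
$$\gamma(V)=\deg V-2\big(h^0(V)-r\big)=r(g+1)-h^0(V)-h^1(V).$$
Then $\gamma(V^\dagger)=\gamma(V)$, and $\gamma(V)\ge\gamma(V')+\gamma(V/V')$ for any subbundle $V'$. Clifford's theorem [BGN, Theorem 2.1] says that $\gamma\ge0$ for semistable bundles of slope in $[0,2g-2]$. Hence
$$\gamma(V)\ge0\quad\text{if all slopes of $V$ lie in }[0,2g-2]. \tag{4}$$

**Lemma 2.** *Let $C$ be non-hyperelliptic. If $V$ has slopes in $[0,g-1]$ and $h^0(V)>\operatorname{rk}V$, then $\gamma(V)\ge\nu$.*

*Proof.* By (4) we may assume $g\ge4$. We use induction on the rank $r$. The sheaf $\langle V\rangle$ satisfies the same hypotheses, and
$$\gamma(V)-\gamma(\langle V\rangle)=\deg (V/\langle V\rangle)+2\operatorname{rk}(V/\langle V\rangle)\ge0 .$$
So we may assume that $V$ is globally generated. We have $h^1(V)\ge h^0(V)\ge2$, which settles $r=1$.

Let $r\ge2$. Put $t=h^0(V)-r$, $\gamma=\gamma(V)$ and $L=\det V$, so that $\deg L=\gamma+2t$. General sections give an exact sequence $0\to\mathcal O^{r-1}\to V\to L\to0$. Thus $h^0(L)\ge t+1\ge2$.

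If $h^1(L)\ge2$, then $\nu\le\deg L-2t=\gamma$. Otherwise Riemann–Roch gives $\gamma+t\ge g-1$. If moreover $\gamma\ge t$, then $\gamma\ge(g-1)/2\ge\nu$.

It remains to treat $\gamma<t$. In this case
$$h^1(V)=rg-t-\gamma>r(g-t).$$
Let $D$ be a general effective divisor of degree $\max(g-t,0)$. Then $h^0(K(-D))\le t$ and $h^0(V^\dagger(-D))\ge h^1(V)-r\deg D>0$. So there is a nonzero map $V\to K(-D)$. Its kernel $N$ has rank $r-1$ and $h^0(N)\ge r$.

Let $N'\subset N$ be the part of the Harder–Narasimhan filtration with nonnegative slopes. Then $h^0(N')=h^0(N)>\operatorname{rk}N'$, so $\gamma(N')\ge\nu$ by induction. The bundle $V/N'$ is globally generated. It is an extension of a subsheaf of $K$ by $N/N'$, which has only negative slopes. So (4) applies to $V/N'$, and $\gamma(V)\ge\gamma(N')\ge\nu$. ∎

**Lemma 3.** *Let $F\neq0$ be globally generated with slopes at most $g-1$, and put $G=\langle F^\dagger\rangle$.*

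1. *$G\ne0$ and $G^\dagger$ is generically generated.*
2. *$h^0(G)=h^1(F)\ge h^0(F)$ and $h^1(G)\ge h^0(F)$.*
3. *$\gamma(F)\ge\gamma(G)\ge0$.*
4. *If $C$ is non-hyperelliptic and $h^0(F)>\operatorname{rk}F$, then $\gamma(G)\ge\nu$.*

*Proof.* Since $\chi(F)\le0$, we have $h^0(G)=h^1(F)\ge h^0(F)>0$. The inclusion $G\subset F^\dagger$ dualizes to a generically surjective map $F\to G^\dagger$. This proves part 1.

The slopes of $F^\dagger$ lie in $[g-1,2g-2]$, so every quotient sheaf of $F^\dagger$ has $\chi\ge0$. Thus $h^1(G)-h^0(F)=\chi(F^\dagger/G)\ge0$. This proves part 2.

The slopes of $G$ lie in $[0,2g-2]$, so $\gamma(G)\ge0$. Also
$$\gamma(F)-\gamma(G)=(\operatorname{rk}F-\operatorname{rk}G)(g+1)+h^1(G)-h^0(F)\ge0 .$$
This proves part 3.

For part 4, note that any surjection $F\to\mathcal O$ splits, because $F$ is globally generated. Removing a summand $\mathcal O$ from $F$ removes a summand $K$ from $G$. This changes neither $h^0(F)-\operatorname{rk}F$ nor $\gamma(G)$. So we may assume that $F$ has no quotient $\mathcal O$.

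If all slopes of $G$ are at most $g-1$, Lemma 2 applies to $G$, since $h^0(G)\ge h^0(F)>\operatorname{rk}G$. Otherwise let $G_+$ be the first step of the Harder–Narasimhan filtration of $G$. Then $G_+^\dagger$ is semistable of slope in $[0,g-1)$. The image of $F\to G_+^\dagger$ has full rank, is globally generated, and is not trivial. Hence $h^0(G_+^\dagger)>\operatorname{rk}G_+$. By (4) and Lemma 2,
$$\gamma(G)\ge\gamma(G_+)=\gamma(G_+^\dagger)\ge\nu. \qquad ∎$$

## 3. Bundles $V$ with $V$ and $V^\dagger$ generically generated

For $x,y\ge c\ge1$, let $\mathcal G_c(x,y)$ be the locally closed set of rank $c$ bundles $V$ such that $h^0(V)=x$, $h^1(V)=y$, and both $V$ and $V^\dagger$ are generically generated. No stability is assumed. Put
$$\Delta_c(x,y)=\operatorname{codim}\mathcal G_c(x,y)-c(x+y-c).$$
By Serre duality, $\Delta_c$ is symmetric. The next lemma adapts the classical device of subtracting a general point from a linear series.

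**Lemma 4.** *$\Delta_c(x,y)$ is nonnegative and nondecreasing in $x$ and $y$.*

*Proof.* If $V\in\mathcal G_c(c,y)$, then $\langle V\rangle=\mathcal O^c$. The set $\{\mathcal O^c\}$ has codimension $c^2(g-1)+c^2=c^2g$. Lemma 1 gives
$$\operatorname{codim}\mathcal G_c(c,y)\ge c^2g+c(y-cg)=cy,$$
so $\Delta_c(c,y)\ge0$.

It remains to show that, for $x>c$ and $\mathcal G_c(x,y)\neq\emptyset$,
$$\dim\mathcal G_c(x-1,y)\ge\dim\mathcal G_c(x,y)+c. \tag{5}$$
Let $\mathcal H$ be the stack of inclusions $V'\subset V$ with quotient a skyscraper $\mathbb C_p$, such that $V\in\mathcal G_c(x,y)$, $V'\in\mathcal G_c(x-1,y)$, and $V^\dagger$ is generated at $p$. Both projections from $\mathcal H$ are representable.

Fix $V$, and a point $p_0$ at which $V$ is generated. Since $x>c$, some nonzero section $\sigma$ vanishes at $p_0$. For general $p\in C$ and $\lambda\in V_p^*$, we have $p\ne p_0$, $\lambda(\sigma(p))\ne0$, and $V^\dagger$ is generated at $p$. Then $V'=\ker(\lambda\colon V\to\mathbb C_p)$ satisfies $H^0(V)=H^0(V')\oplus\mathbb C\sigma$. Hence $V'$ is generated at $p_0$ and $h^1(V')=y$. Also $V'^\dagger\supset V^\dagger$ is generically generated. So the fibre of $\mathcal H$ over $V$ has dimension $c$.

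Now fix $V'$. For any point of $\mathcal H$ over it, $V^\dagger\subset V'^\dagger$ has colength one and contains all global sections of $V'^\dagger$. So $p$ is one of the finitely many points where $V'^\dagger$ is not generated. Moreover $p$ determines $V^\dagger$: it equals $\langle V'^\dagger\rangle$ near $p$ and $V'^\dagger$ elsewhere. The fibre over $V'$ is therefore finite, and (5) follows. ∎

**Proposition 5.** *If $C$ is non-hyperelliptic and $x,y>c$, then*
$$\Delta_c(x,y)\ge\min\{\max(x,y)-c,\ (c-1)\nu+\eta\}.$$

*Proof.* We begin with line bundles. For $i\geq 1$ and $p=g+1-i$ we have $\mathcal G_1(2,i)\subset W^1_p$, so $\Delta_1(2,i)\ge p-2-\dim W^1_p$. Lemma 4 and the theorems of Martens and Mumford give
$$\Delta_1(h,i)\ge\min(i-1,\eta)\qquad(h\ge2,\ i\ge1). \tag{6}$$
By symmetry, this settles $c=1$.

Let $c\ge2$. By symmetry assume $x\le y$, and then by Lemma 4 assume $x=c+1$. Split $\mathcal G_c(c+1,y)$ into finitely many pieces $X$ on which the line bundle $L=\det\langle V\rangle$ has constant invariants
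$$e=\deg L,\qquad h=h^0(L),\qquad i=h^1(L).$$
Since $\langle V\rangle$ is globally generated and nontrivial, so is $L$, and $h\ge2$. Put
$$y_0=h^1(\langle V\rangle)=cg+1-e\ge y.$$

Let $\mathcal V$ be the locally closed set of all globally generated bundles of rank $c$ and degree $e$ with $h^0=c+1$ and $h^0(\det)=h$. Let $w$ be the dimension of the locus $h^0=h$ in the variety $\operatorname{Pic}^e(C)$. A member of $\mathcal V$, together with a basis of its sections, is the cokernel of a map $L^{-1}\to\mathcal O^{c+1}$. It is therefore determined by $L$ and a point of $\mathbb P(H^0(L)^{c+1})$. Hence
$$\dim\mathcal V+(c+1)^2\le w+(c+1)h-1 .$$
Together with Lemma 1, this gives
$$\operatorname{codim}X-c(y+1)\ \ge\ \operatorname{codim}\mathcal V-c(y_0+1)\ \ge\ ce+2-w-(c+1)h. \tag{7}$$

If $i=0$, then $h=e+1-g$ and $w\le g$. The right side of (7) is then at least $y_0-c\ge y-c$.

If $i\ge1$, then (6) gives $w\le g-(h+i-1)-\min(i-1,\eta)$. Since $e-h=g-1-i$, the right side of (7) is at least
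$$R=(c-1)(g-1-i)+\min(i-1,\eta).$$
We have $g-1-i\ge\nu$. For $i=1$ this follows from (3), and for $i\ge2$ from $e-h\ge e-2h+2\ge\nu$. So if $i-1\ge\eta$, then $R\ge(c-1)\nu+\eta$. Otherwise, by (3),
$$R=(c-2)(g-1-i)+g-2\ge(c-1)\nu+\eta. \qquad ∎$$

## 4. Proof of Theorems A and B

For $E\in S^k_a$, put $F=\langle E\rangle$ and $G=\langle F^\dagger\rangle$. The slopes of $F$ lie in $[0,\mu]$, so Lemma 3 applies. Clearly $a\le\min(k,n)$. Since $\gamma(F)\ge0$, we have $2(k-a)\le\deg F\le a\mu$, that is, $a\ge2k/(\mu+2)$.

Split $S^k_a$ into finitely many pieces $X$ on which
$$c=\operatorname{rk}G,\qquad m=h^1(F)=h^0(G),\qquad k'=h^1(G)$$
are constant. On such a piece, write $\gamma=\gamma(G)$ and $\Delta=\Delta_c(m,k')$. Let $\mathcal F$ be the set of bundles $F$ that occur. Lemma 3 gives
$$G\in\mathcal G_c(m,k'),\qquad m,k'\ge k,\qquad \gamma(F)\ge\gamma\ge0 .$$

Apply Lemma 1 to $G\subset F^\dagger$. Since $h^1(F^\dagger)=k$ and $\deg G=2(m-c)+\gamma$, we get
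$$\begin{aligned}
\operatorname{codim}\mathcal F&\ge c(m+k'-c)+\Delta+c(k-k')+(a-c)\big(2(m-c)+\gamma\big)\\
&=a(k+m-a)+(a-c)(m-k+a-c+\gamma)+\Delta\\
&\ge a(k+m-a)+(a-c)\gamma+\Delta .
\end{aligned} \tag{8}$$
Apply Lemma 1 again, to $F\subset E$. Since $\deg F\ge2(k-a)+\gamma$, we get
$$\operatorname{codim}X\ge\operatorname{codim}\mathcal F+a(l-m)+(n-a)\big(2(k-a)+\gamma\big). \tag{9}$$
Substituting (8) into (9), the terms in $m$ cancel and we obtain
$$\boxed{\ \operatorname{codim}X\ \ge\ f_k(a)+(n-c)\gamma+\Delta .\ } \tag{10}$$
Since $\gamma\ge0$ and $\Delta\ge0$, **Theorem A(1)** follows.

**Proof of Theorem B.** Now $k>a\ge c$. Lemma 3 gives $\gamma\ge\nu$, and Proposition 5 applies to $\Delta$.

If $\Delta\ge(c-1)\nu+\eta$, then $(n-c)\gamma+\Delta\ge\varepsilon$, and we are done by (10). So assume $\Delta\ge\max(m,k')-c$.

If $c=n$, then $a=n$ and $E/F$ is torsion. Hence $m\ge l$ and $\Delta\ge l-n$, as required.

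If $c<n$, we use $2\Delta\ge m+k'-2c=c(g-1)-\gamma$. By (3),
$$2(\Delta+\gamma-c\nu)\ \ge\ c(g-1-2\nu)+\gamma\ \ge\ g-1-\nu\ \ge\ \eta+1\ \ge\ 2\eta-1 .$$
The left side is even, so $\Delta+\gamma\ge c\nu+\eta$. Hence
$$(n-c)\gamma+\Delta\ge(n-c-1)\nu+c\nu+\eta=\varepsilon .$$
The final assertion of the theorem holds because $\varepsilon\ge1$, and $l\ge k>n$ when $a=n$. ∎

**Proof of Theorem A(2) and A(3).** The locus $B^k_{n,d}$ is a finite union of strata $S^j_a$ with $j\ge k$. Suppose $S^j_a\ne\emptyset$ with $j>k$, and put $a'=\min(a,k)$. Then $2k/(\mu+2)\le a'\le\min(k,n)$, and
$$f_j(a)\ge f_k(a')+2 . \tag{11}$$
Indeed, for $a\le k$ the difference is $2n(j-k)$. For $a>k$ we have $f_j(a)\ge a(a+\delta)\ge kl+3$.

So $\operatorname{codim}B^k_{n,d}$ is at least the minimum of $f_k(a)$ over the range in A(1). Setting $t=k-a$ gives (2).

If equality holds in (2) with positive maximum, then by (11) some $S^k_a$ has codimension exactly $f_k(a)<kl$. This forces $a<k$, so $C$ is hyperelliptic by Theorem B. ∎

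## 5. Sharpness

The following lemma is due to Mercat [Me]. We include a proof.

**Lemma 6.** *Let $L_1,\dots,L_n$ be pairwise non-isomorphic line bundles of degree $u$, and let $d>nu$. Then $\bigoplus L_i$ is a subsheaf of a stable bundle of rank $n$ and degree $d$.*

*Proof.* After twisting, assume $u=0$ and $d>0$. Put $M_i=L_i^{-1}$, $M=\bigoplus M_i$ and $M_I=\bigoplus_{i\in I}M_i$. For $0<r<n$ and $e\geq 0$, let $T_{r,e}$ parametrize the subbundles $S\subset M$ of rank $r$ and degree $-e$. We claim that $T_{r,0}$ is finite and that $\dim T_{r,e}<ne$ for $e\ge1$.

Each $S$ projects injectively to some $M_I$ with $|I|=r$. It is determined by its image $S'\subset M_I$, which has colength $e$, and by maps $S'\to M_j$ for $j\notin I$. The sheaves $S'$ form an irreducible Quot scheme of dimension $re$. Since $\operatorname{Hom}(M_I,M_j)=0$, we have $\dim\operatorname{Hom}(S',M_j)\le e$. This proves the claim for $e=0$.

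For $e\ge1$, it suffices to show that the last inequality is strict for one $S'$, and hence for general $S'$. Replace one summand $M_i$ of $M_I$ by $M_i(-ep)$, with $p$ general. Since $h^1(M_i^{-1}M_j)=g-1>0$, we have $h^0(M_i^{-1}M_j(p))=0$. Thus $h^0(M_i^{-1}M_j(ep))\le e-1$, and the claim follows.

Fix distinct points $p_1,\dots,p_d$ and very general functionals $\lambda_i\in M_{p_i}^*$. Let $N=\ker(M\to\bigoplus\mathbb C_{p_i})$, of degree $-d$. Every proper nonzero subbundle of $N$ has the form $S\cap N$ with $S$ in some $T_{r,e}$. If exactly $z$ of the $\lambda_i$ vanish on $S$, then
$$\deg(S\cap N)=-(e+d-z).$$
Vanishing on a given $S$ imposes $r$ conditions on $\lambda_i$, so generality gives $zr\le\dim T_{r,e}$. If $e=0$, then $z=0$. If $e\ge1$, then $e>zr/n$. In both cases $e+d-z>rd/n$. So $N$ is stable, and $N^*$ is the required bundle. ∎

**Proposition 7.** *Let $F=A_1\oplus\dots\oplus A_a$ with $a\le n$, where the $A_i$ are globally generated line bundles of nonincreasing degrees. Let $Y_F$ be the locus of stable bundles $E$ of rank $n$ and degree $d$ with $\langle E\rangle\cong F$.*

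1. *If $Y_F$ is nonempty, it is irreducible of codimension $a\delta+n\deg F+\dim\operatorname{End}F$.*
2. *Put $u=\deg A_1$ if $a=1$ or $\deg A_1>\deg A_2$, and $u=\deg A_1+1$ otherwise. If $\mu>u$, then $Y_F\ne\emptyset$.*

*Proof.* Let $Z$ be the stack of pairs $(E,\iota)$, where $E\in\mathrm{Coh}_{n,d}$ and $\iota\colon F\to E$ is injective. Put $Q=\operatorname{coker}\iota$. By the properties of $q$ in §2, $Z$ is irreducible of dimension
$$-\chi(Q,Q)-\chi(Q,F)=-\chi(Q,E).$$
Let $Z^\circ$ be the open substack where $E$ is stable and $h^0(E)=h^0(F)$. On $Z^\circ$ we have $\iota(F)=\langle E\rangle$. So $Z^\circ$ maps onto $Y_F$ with fibres $\operatorname{Aut}F$. If $Y_F$ is nonempty, it is therefore irreducible of codimension $-\chi(F,E)+\dim\operatorname{End}F$. Since $-\chi(F,E)=a\delta+n\deg F$, part 1 follows.

For part 2, irreducibility of $Z$ lets us satisfy the two open conditions separately.

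For stability, choose pairwise non-isomorphic line bundles $L_1,\dots,L_n$ of degree $u$, with $L_i=A_i(D_i)$ and $D_i\ge0$ for $i\le a$. This is possible because at most one $D_i$ has degree zero. Then apply Lemma 6.

For the condition on $h^0$, write $d=\sum_{i=1}^n d_i$ with $u\le d_i\le g-1$. For $i\le a$, let $N_i$ be obtained from $A_i$ by adding $d_i-\deg A_i$ general points. Adding a general point to a special line bundle does not change $h^0$, so $h^0(N_i)=h^0(A_i)$. For $i>a$, let $N_i$ be general of degree $d_i$, so that $h^0(N_i)=0$. Then $F\subset\bigoplus N_i$, and the two bundles have the same sections. ∎

**Proof of Theorem C.** *Part 1.* Let $H$ be the hyperelliptic line bundle. Write $k=a(s-1)+r$ with $1\le r\le a$, and take
$$F=(H^{s-1})^{\oplus r}\oplus(H^{s-2})^{\oplus(a-r)} .$$
If $s=1$, then $r=a$ and the second summand is absent. For $a=1$ this is the construction of [ABH, Example 2.7]. We have
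$$h^0(F)=k,\qquad \deg F=2(k-a),\qquad \dim\operatorname{End}F=r^2+(a-r)^2+2r(a-r)=a^2 .$$
The condition $a\mid k-1$ means $r=1$. So Proposition 7 shows that $Y_F\subset S^k_a$ is nonempty of codimension $f_k(a)$. Theorem A gives the opposite inequality for $S^k_a$.

*Part 2.* If $\mu>2k-2$, part 1 applies to every $a$, since $s\le k-1$ for $a\ge2$. If $\delta=0$, then $f_k(a)=(n-a)^2+2nk-n^2$ is minimal at $a=\min(k,n)$. For this $a$, the hypothesis gives $s=\lceil k/n\rceil\le(g-1)/2$, so part 1 applies again.

*Part 3.* Here $g\ge6$. Let $A$ be a globally generated line bundle of degree $p\le4$ with $h^0(A)=2$. Take $a=k-1$ and $F=A\oplus\mathcal O^{a-1}$. Then $\dim\operatorname{End}F=a^2$, so $Y_F\subset S^k_a$ is nonempty of codimension $f_k(a)+n(p-2)$.

For a trigonal curve take $p=3$; there $\varepsilon=n$. For a tetragonal curve with $\eta=2$ take $p=4$; there $\nu=2$ and $\varepsilon=2n$.

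A bielliptic curve of genus at least 6 has $\nu=2$ and $\varepsilon=2n-1$. It carries infinitely many such $A$ of degree 4. The corresponding loci $Y_F$ are pairwise disjoint constructible sets of codimension $f_k(a)+2n$. Hence $\operatorname{codim}S^k_a\le f_k(a)+2n-1$. ∎

## 6. Proof of Theorem D

By Proposition 7 with $F=\mathcal O^k$, the open subset $S^k_k\subset B^k_{n,d}$ is empty or irreducible of dimension $\beta$. It is nonempty if $d>n$.

For $E\in S^k_k$, the sheaf map $H^0(E)\otimes\mathcal O\to E$ is injective. Tensoring with $E^\dagger$ and taking sections shows that the Petri map of $E$ is injective. So $B^k_{n,d}$ is smooth along $S^k_k$.

Set $\varepsilon=0$ if $C$ is hyperelliptic, and define
$$\rho=\min_{1\le t\le k-1}\big\{\varepsilon+t(t+2n-k-l)\big\},$$
with $\rho=+\infty$ if $k=1$. A stratum $S^j_a$ with $j\ge k>a$ has $a<n$. By Theorems A and B, its codimension is at least $f_k(a)+\varepsilon\ge kl+\rho$. A stratum with $j>k$ and $a\ge k$ has codimension at least $kl+2$, by (11). Hence
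$$\dim\big(B^k_{n,d}\setminus S^k_k\big)\le\beta-\min(\rho,2).$$

Every component of $B^k_{n,d}$ has dimension at least $\beta$. A determinantal subscheme of expected codimension in a smooth variety is Cohen–Macaulay. Therefore:

- If $\rho\ge0$, then $B^k_{n,d}$ is Cohen–Macaulay of pure dimension $\beta$.
- If $\rho\ge1$, then $S^k_k$ is dense. So $B^k_{n,d}$ is irreducible and generically reduced, and being Cohen–Macaulay it is integral.
- If $\rho\ge2$, then $B^k_{n,d}$ is also smooth in codimension one, hence normal by Serre's criterion.

If $k+l\le2n+1$, then $\rho\ge2n+1-k-l$. This proves part 1.

If $k+l<2n+2\sqrt\varepsilon$, then each term in the definition of $\rho$ exceeds $(t-\sqrt\varepsilon)^2$. So $\rho\ge1$, which proves part 3.

For part 2, Theorem C(1) shows that $S^k_{k-1}$ is nonempty of dimension $\beta+k+l-2n-1$. It is disjoint from the nonempty open set $S^k_k$, which has dimension $\beta$. Both assertions follow. ∎
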